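\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{Generic crossing of the phantom divide line in $f(T)$ gravity\\ with spatial curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we show that crossing the phantom divide line requires no specially designed $f(T)$ once the universe is slightly curved. For every regular model with a de Sitter future, we give the necessary and sufficient condition for the \emph{total} equation of state to cross $-1$, which is impossible in a flat universe. Whenever $f_{TT}\neq0$ at the de Sitter point, an arbitrarily small curvature produces exactly one such crossing on one of the two open branches. Generically, the effective dark energy also gains exactly one crossing on one of them. On one open branch we characterize all realizable expansion histories, for any curvature, and obtain a sharp lower bound on the total equation of state. The results are applied to the power-law and exponential models.
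\end{abstract}

\maketitle

\section{Introduction}

The acceleration of the cosmic expansion has been known since the supernova measurements of Ref.~\cite{SN}. Recent baryon acoustic oscillation data, combined with other probes, suggest that the equation of state $w$ of the responsible component has passed through the phantom divide line $w=-1$~\cite{DESI}. This is difficult to arrange with dark energy. A single minimally coupled scalar field generically cannot do it stably~\cite{Vikman}, so one usually combines several fields~\cite{Feng}.

One can instead change the law of gravity. In viable $f(R)$ models, for example, a crossing in the future has been found to be a generic feature~\cite{BambafR}.

The picture has been different in the $f(T)$ theory~\cite{Bengochea,Linder}, where $T$ is the torsion scalar. Its simplest models do not cross in a flat universe. Wu and Yu~\cite{Wu} therefore constructed two that can, $f=\alpha(-T)^n\tanh(T_0/T)$ (Model A) and $f=\alpha(-T)^n(1-e^{pT_0/T})$ (Model B). Another was given in Ref.~\cite{Bamba}, and models of this kind are now being compared with the new data~\cite{Yang,Zheng,Tuccio}. For arbitrary $f$, Hohmann, J\"arv and Ualikhanova~\cite{HJU} found the local condition for a crossing in flat space. These crossings need a particular shape of $f$, and they concern only the effective dark energy. The total equation of state cannot cross on a regular flat solution, since the sign of $\dot H$ is fixed by $H$~\cite{HJU}.

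Less is known with spatial curvature. The appropriate tetrads were found in Refs.~\cite{Ferraro,HJKP,Hohmann}, and particular solutions, their stability and bounces were studied in Refs.~\cite{Paliathanasis,Coley,Landry,Skugoreva}. The work closest to ours is that of Capozziello, Luongo, Pincak and Ravanpak~\cite{Capozziello}. They fitted the power-law and exponential models with curvature and reported, numerically, that the effective equation of state can cross. To our knowledge, no criterion or count is available for general $f$.

So, in this paper, we treat all regular models with a de Sitter future, on all real homogeneous and isotropic tetrads. We decide exactly when a small curvature makes the total equation of state cross, and we count the crossings of the total and of the effective equation of state. A notable outcome is that a crossing is the rule. To avoid it on every slightly curved branch, a model must have $f_{TT}=0$ at its de Sitter point. For open universes we also give results that do not rely on an expansion in the curvature.

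\section{The $f(T)$ theory with spatial curvature}

The gravitational Lagrangian is $[T+f(T)]/16\pi G$. We take a Friedmann-Robertson-Walker metric with spatial curvature $K=k/a^2$, where $a=1$ today, and write $H=\dot a/a>0$. The real tetrads sharing the symmetry of this metric have been classified~\cite{HJKP,Hohmann,Bahamonde}. For $k>0$ they give
\begin{equation}\label{Fc}
T=-6(H^2-K),\qquad T+f+12H^2(1+f_T)=16\pi G\rho .
\end{equation}
For $k<0$ there are two inequivalent tetrads, labeled by the sign of $\kappa=\pm\sqrt{-k}$. We call them the plus and minus branches. With $y=\kappa/a$, they give
\begin{equation}\label{Fo}
T=-6(H+y)^2,\qquad T+f+12H(H+y)(1+f_T)=16\pi G\rho .
\end{equation}
The other field equations follow from these and energy conservation. Subscripts $T$ and $h$ denote derivatives, and a prime denotes $d/d\ln a$.

The universe contains matter and radiation, with total density $\rho$ and pressure $P$. We define
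\begin{equation}
\varrho=\frac{8\pi G}{3}\rho=\frac{m}{a^3}+\frac{r}{a^4},\qquad
M=4\pi G(\rho+P)=\frac{3m}{2a^3}+\frac{2r}{a^4},
\end{equation}
with $m>0$ and $r\geq0$. Then $\varrho'=-2M$, $\frac32\varrho\leq M\leq2\varrho$ and $M'\leq-3M$.

Let $T=-6h^2$ with $h>0$. Thus $H^2=h^2+K$ in the closed case, and we consider the open solutions with $H=h-y$, which connect to the flat one. We introduce
\begin{equation}
A=1+f_T,\qquad B=1+f_T+2Tf_{TT},\qquad W=h^2+\frac{f-2Tf_T}{6},
\end{equation}
which satisfy
\begin{equation}\label{id}
W_h=2hB,\qquad (hA)_h=B,\qquad A-B=12h^2f_{TT}.
\end{equation}
Up to normalization, $W$ is the Friedmann function of Ref.~\cite{HJU}. Equations~(\ref{Fo}) and (\ref{Fc}) and their derivatives become
\begin{align}
W-2yhA&=\varrho, & B\dot h&=-M-yhA && \text{(open)},\label{open}\\
W+2KA&=\varrho, & Dhh'&=-M+2KA && \text{(closed)},\label{closed}
\end{align}
where $D=B-12Kf_{TT}=A-12H^2f_{TT}$ in the closed case.

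The total density and pressure are defined by the equations of general relativity,
\begin{equation}
\frac{8\pi G}{3}\rho_{tot}=H^2+K,\qquad
M_{tot}\equiv4\pi G(\rho_{tot}+P_{tot})=K-\dot H .
\end{equation}
The effective dark energy is the remainder, with $\rho_{eff}=\rho_{tot}-\rho$ and $M_{eff}=M_{tot}-M$. In the open case $M_{tot}=-\dot h-yh$, and in the closed case $M_{tot}=2K-hh'$. Equations~(\ref{open}) and (\ref{closed}) then give
\begin{equation}\label{master}
M_{tot}=\frac{M-S}{D},\qquad M_{eff}=\frac{(1-D)M-S}{D},
\end{equation}
where
\begin{equation}\label{S}
\begin{aligned}
S&=-12yh^3f_{TT}, & D&=B && \text{(open)},\\
S&=24KH^2f_{TT}, & D&=B-12Kf_{TT} && \text{(closed)}.
\end{aligned}
\end{equation}
By a crossing we mean a sign change of $M_{tot}$ or $M_{eff}$. It is a passage of $w_{tot}$ or $w_{eff}$ through $-1$ wherever the corresponding density is positive. The inequality $M_{tot}<0$ is a violation of the null convergence condition, so it is a property of the metric alone.

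We call a model \emph{admissible} if there are $T_*<T_1<0$ and $c>1$ such that $f$ is $C^4$ on $T\leq T_1$ and
\begin{equation}\label{adm}
W(T_*)=0,\qquad c^{-1}\leq A,\,B\leq c\quad\text{for } T\leq T_1 .
\end{equation}
The first condition provides a de Sitter point. Positivity of $A$ means that the effective Newton constant $G/A$ of the flat theory~\cite{ZhengHuang} is positive, and positivity of $B$ keeps $\dot H$ finite in that theory. If $A,B>0$ for $T\leq T_*$ and both tend to $1$ as $T\to-\infty$, as in general relativity, then suitable $T_1$ and $c$ exist. Labels $*$ and $1$ denote values at $T_*$ and $T_1$.

In a flat universe $S=0$ and $D=B$. Hence $M_{tot}>0$, and $M_{eff}$ changes sign only where $B-1$ does, in agreement with Ref.~\cite{HJU}. With curvature, $S$ decays like $a^{-1}$ or $a^{-2}$ while $M$ decays like $a^{-3}$. This is the origin of the new crossings.

\section{Crossing of the phantom divide line}

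In this section $f$ is admissible. In Results 1 and 2 we keep $f$, $m$ and $r$ fixed and put $\epsilon=|k|^{1/2}$. Constants $C$ and all $O$-terms are uniform in $a$ and $\epsilon$ on the stated ranges.

\medskip
$\bullet$ \textbf{Result 1 (total equation of state).} \emph{For all sufficiently small $k\neq0$, each branch has a solution on $0<a<\infty$ that is uniformly close to the flat one and tends to the de Sitter point. On it, $w_{tot}$ crosses $-1$ exactly once, from above, in the following cases:}
\begin{align}
&\text{open, }\ \kappa f_{TT*}<0: & a_\times^2&\simeq\frac{m}{8|\kappa|h_*^3|f_{TT*}|},\label{a1}\\
&\text{open, }\ f_{TT*}=0,\ f_{TTT*}>0: & a_\times&\simeq\frac{m}{96|k|h_*^4f_{TTT*}},\label{a2}\\
&\text{closed, }\ f_{TT*}>0: & a_\times&\simeq\frac{m}{16kh_*^2f_{TT*}}.\label{a3}
\end{align}
\emph{In every other case $w_{tot}>-1$ at all times. Here $a_\times$ is the scale factor at the crossing, and $\simeq$ means that the ratio tends to $1$ as $k\to0$.}

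\medskip
We prove this in four steps.

\emph{(i) Existence.} Let $h_f(a)>h_*$ be the flat solution, $W(h_f)=\varrho$. Equations~(\ref{id}) and (\ref{adm}) give $\varrho/c\leq h_f^2-h_*^2\leq c\varrho$. Since $a^{-2}\leq1+a^{-3}$, it follows that
\begin{equation}
|K|\leq C\epsilon^2h_f^2\qquad\text{for all } a>0 .
\end{equation}
Write $h=h_fe^s$ with $|s|\leq s_1=\ln(h_*/h_1)$. The constraint in Eq.~(\ref{open}) or (\ref{closed}) reads
\begin{equation}
\frac{W(h_fe^s)-W(h_f)}{h_f^2}+R=0,\qquad
R=-\frac{2yhA}{h_f^2}\quad\text{or}\quad\frac{2KA}{h_f^2}.
\end{equation}
The first term vanishes at $s=0$, and its $s$-derivative is $2e^{2s}B\geq2e^{-2s_1}/c$. Both $R$ and $\partial_sR$ are $O(\epsilon)$, because $A$, $(hA)_h=B$ and $hA_h=B-A$ are bounded. For small $\epsilon$ there is therefore exactly one root, and it has $s=O(\epsilon)$. By the implicit function theorem it is a $C^3$ function of $a$ and of $\kappa$ or $k$.

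Thus $h$ and $H$ both equal $h_f[1+O(\epsilon)]$. Also $H^2+K>0$ and $D\geq1/(2c)$, so $1+w_{tot}$ has the sign of $M-S$. For $a\geq1$, $h$ is bounded and the constraint gives
\begin{equation}\label{delta}
\delta\equiv h-h_*=O(\varrho+|y|)\ \ \text{(open)},\qquad
\delta=O(\varrho+K)\ \ \text{(closed)}.
\end{equation}
In particular $h\to h_*$ as $a\to\infty$.

\emph{(ii) No early crossing.} We can write $S=-yh(A-B)$ or $S=2K(H^2/h^2)(A-B)$. Hence $|S|\leq C\epsilon(h_*^2+\varrho)$. As $M\geq\frac32\varrho$, there is a constant $C_0$ such that, for small $\epsilon$, $M>|S|$ whenever $\varrho\geq C_0\epsilon$.

It remains to study the late interval $\varrho\leq C_0\epsilon$. There $a\geq1$, and Eqs.~(\ref{open}), (\ref{closed}) and (\ref{delta}) show that $\delta$, $h'$ and $H'$ are $O(\epsilon)$.

\emph{(iii) The case $f_{TT*}\neq0$.} On the late interval, $S$ has the sign of $-\kappa f_{TT*}$ (open) or of $f_{TT*}$ (closed). If this sign is negative, $M-S$ has no zero. If it is positive, then
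\begin{equation}\label{mono}
\Big(\ln\frac SM\Big)'=-\frac{M'}{M}-\ell+O(\epsilon)\geq3-\ell+O(\epsilon)>0,
\end{equation}
where $\ell=1$ (open) or $\ell=2$ (closed). So $S/M$ increases strictly from a value below $1$ to infinity, and there is exactly one crossing.

At the crossing $\varrho\leq C_0\epsilon$, so $a_\times\to\infty$ as $k\to0$ and radiation becomes negligible. Setting $M=S$ gives Eqs.~(\ref{a1}) and (\ref{a3}).

\emph{(iv) The case $f_{TT*}=0$.} Now $f_{TT}=O(\delta)$ on the late interval. In the closed case this gives $|S|\leq CK(\varrho+K)$. Since $K^2\leq k^2\varrho/m$, we have $|S|\leq C\epsilon^2M$, and there is no crossing.

In the open case write $S=y\sigma(h)$, where
\begin{equation}
\sigma=-12h^3f_{TT}=q\delta+O(\delta^2),\qquad q=144h_*^4f_{TTT*}.
\end{equation}
Expanding the constraint, we find $2h_*B_*\delta=2yh_*A_*+O(\varrho+y^2)$. Since $A_*=B_*$, this means $\delta=y+O(\varrho+y^2)$. Using $|y|\leq\epsilon$ and $|y|^3\leq\epsilon^3\varrho/m$, we obtain
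\begin{equation}
S=qy^2+O(\epsilon M).
\end{equation}
If $q\leq0$, then $S<M$ throughout.

If $q>0$, then $S/M\to\infty$, so $M-S$ has a zero. At any zero, $M=qy^2[1+O(\epsilon)]$. Also $M_{tot}=0$ there, which gives $h'=-yh/H=-y[1+O(\epsilon)]$. Therefore
\begin{equation}
S'=-S+y\sigma_hh'=-2M[1+O(\epsilon)],\qquad
(M-S)'\leq-M[1+O(\epsilon)]<0 .
\end{equation}
Every zero is thus a passage from positive to negative values, so there is only one. Its position is given by Eq.~(\ref{a2}). This completes the proof.

\medskip
Hence an admissible model avoids a total crossing on all slightly curved branches if and only if $f_{TT*}=0$ and $f_{TTT*}\leq0$.

\medskip
$\bullet$ \textbf{Result 2 (effective equation of state).} \emph{Let $f_{TT*}\neq0$ and $B_*\neq1$. Suppose that on the flat solution $M_{eff}$ has $N\geq0$ zeros with $a\geq a_i>0$, all simple and none at $a_i$. For sufficiently small $k\neq0$ these crossings persist, displaced by $O(\epsilon)$. There is exactly one more crossing with $a\geq a_i$ if}
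\begin{equation}\label{extra}
\kappa f_{TT*}(1-B_*)<0\ \ \text{(open)},\qquad f_{TT*}(1-B_*)>0\ \ \text{(closed)},
\end{equation}
\emph{and there is none otherwise. The extra crossing leads into the phantom phase if $B_*<1$ and out of it if $B_*>1$. It is located by Eq.~(\ref{a1}) or (\ref{a3}) with $m$ replaced by $|1-B_*|m$.}

\medskip
To prove this, note that $M_{eff}$ has the sign of $1-D-S/M$. For $a\geq1$, the quantities $\delta$, $h'$, $H'$, $D-B_*$ and $D'$ are all $O(\varrho+\epsilon)$. We can therefore fix a large $a_j>a_i$, independent of $\epsilon$, beyond which $1-D$ and $f_{TT}$ stay close to their nonzero limits. As in Eq.~(\ref{mono}), the ratio $Z=S/[(1-D)M]$ then obeys $(\ln|Z|)'\geq\frac12$ for $a\geq a_j$, provided $a_j$ is large enough and $\epsilon$ is small.

On $[a_i,a_j]$, the function $1-D-S/M$ differs from its flat value by $O(\epsilon)$ in the $C^1$ norm. So it has exactly the $N$ displaced zeros there.

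For $a\geq a_j$, $|Z|$ increases strictly from $O(\epsilon)$ to infinity. The equation $Z=1$ has one solution if $Z>0$, which is condition~(\ref{extra}), and none if $Z<0$. Just before that solution, $M_{eff}$ has the sign of $1-B_*$. Its position tends to infinity as $k\to0$ and follows from $(1-D)M=S$. There $\rho_{eff}$ is close to $3h_*^2/8\pi G>0$. This proves the result.

Exactly one of the two open branches satisfies Eq.~(\ref{extra}). A model that never crosses in flat space, and obeys the two genericity conditions, therefore crosses on that branch.

\medskip
$\bullet$ \textbf{Result 3 (finite curvature).} \emph{Let $f_{TT*}\neq0$, and take the open branch with $\kappa f_{TT*}<0$. If $\kappa>0$, its size is arbitrary. If $\kappa<0$, assume}
\begin{equation}\label{finite}
32\,|\kappa|^3(h_1A_1)^3<27\,mW_1^2 .
\end{equation}
\emph{Then there is a unique expanding solution with $h>h_1$. It exists for $0<a<\infty$, tends to the de Sitter point, and has at least one total crossing.}

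\medskip
For the proof, put $\Phi(h)=W-2yhA-\varrho$. On the expanding range $h>\max(y,h_1)$ we have $\Phi_h=2HB>0$, and $\Phi\to\infty$ as $h\to\infty$. For existence and uniqueness it suffices to find a point in the closure of this range where $\Phi<0$.

If $0<y\leq h_*$, we take $h=h_*$. If $y>h_*$, we take $h=y$. Indeed, $W-2h^2A$ is negative at $h_*$ and has derivative $-2hA<0$, so $\Phi(y)<0$. If $y<0$, we take $h=h_1$. Maximizing over $a$ gives
\begin{equation}
\Phi(h_1)\leq-|W_1|+\frac{2|\kappa|h_1A_1}{a}-\frac{m}{a^3}
\leq-|W_1|+\Big[\frac{32|\kappa|^3(h_1A_1)^3}{27m}\Big]^{1/2}<0 .
\end{equation}

As $a\to\infty$, $\Phi\to W$ locally uniformly. Hence $h\to h_*$ and $S/M\to+\infty$. As $a\to0$, the constraint and Eq.~(\ref{adm}) give $h^2=O(\varrho+y^2)$. Since $y^2/\varrho\to0$, we have $S=O(|y|h)=o(M)$. So $M_{tot}$ is positive at early times and negative at late times, as claimed.

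\medskip
$\bullet$ \textbf{Result 4 (all histories on the plus branch).} \emph{Fix any $\kappa>0$, $m>0$ and $r\geq0$. A smooth function $H(a)>0$ on a compact interval $[a_i,a_e]\subset(0,\infty)$ is part of the plus-branch solution of an admissible model if and only if $\dot H<Hy$. Where $\Omega_K=y^2/H^2<1$, this condition is}
\begin{equation}\label{bound}
w_{tot}>-1-\frac23\,\frac{\sqrt{\Omega_K}}{1-\sqrt{\Omega_K}} .
\end{equation}
\emph{The model can be chosen so that $A,B\to1$ as $T\to-\infty$.}

\medskip
The condition is the same as $\dot h<0$, so it is necessary by Eq.~(\ref{open}). It is also the same as $M_{tot}>-yh$. Together with $H^2+K=h(H-y)$, this gives Eq.~(\ref{bound}).

For sufficiency we adapt the reconstruction method of the flat theory~\cite{Dent}. Solve $\dot u=-M-yu$ backward from $a_e$, with a final value $u_e>\varrho_e/(2H_e)$. Then $u>0$ and $\dot u<0$ on the whole interval. Since $\dot h<0$, we may regard $u$ and $W\equiv\varrho+2yu$ as functions of $h$, and $B\equiv u_h$ is positive. Direct differentiation gives $\dot W=2h\dot u$, that is, $W_h=2hB$.

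The choice of $u_e$ ensures $0<W_e<2h_eu_e$, so we can pick $h_*$ between $W_e/(2u_e)$ and $h_e$. Extend $B$ to a smooth positive function on $h>0$ such that $B=1$ for large $h$ and
\begin{equation}
\int_{h_*}^{h_e}2hB\,dh=W_e .
\end{equation}
Extend $u$ and $W$ by $u_h=B$ and $W_h=2hB$. Then $W(h_*)=0$ and $u(h_*)\geq u_e-W_e/(2h_*)>0$.

Finally, define $T+f=6(W-2hu)$. Its $h$-derivative is $-12u$, so $A=u/h$, and the functions $B$ and $W$ of this model are those just constructed. We have $A,B>0$ for $h\geq h_*$, and both tend to $1$ at large $h$. The model is therefore admissible, and the given history solves Eq.~(\ref{open}). This proves the result.

In particular, the bound~(\ref{bound}) is sharp. Moreover, the history defined on a short interval by $\dot h=-yh[1+\frac12\sin(\omega\ln a)]$ is realizable, and it has $M_{tot}=\frac12yh\sin(\omega\ln a)$. For any given $\kappa>0$, there are thus admissible models with arbitrarily many total crossings. This is consistent with Result 1, where the allowed range of $k$ depends on $f$.

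\section{Concrete $f(T)$ models}

$\bullet$ \textbf{A solvable model.} Take $f=-6\lambda-12\gamma h$, with $\lambda>0$ and $\gamma>-\sqrt\lambda$. Then $A=1+\gamma/h$, $B=1$ and $W=h^2-\lambda$, so the flat background is exactly $\Lambda$CDM. In an open universe,
\begin{equation}
H^2+K=\varrho+\lambda+\frac{2\gamma\kappa}{a},\qquad M_{tot}=M+\frac{\gamma\kappa}{a}.
\end{equation}
There is one total crossing if $\gamma\kappa<0$ and none otherwise. Since $f_{TT}=\gamma/(12h^3)$, this agrees with Result 1.

\medskip
$\bullet$ \textbf{Positive sums of powers.} Consider
\begin{equation}\label{sum}
f=-6\sum_j\alpha_jh^{2b_j},\qquad\alpha_j>0,\qquad b_j<\tfrac12 .
\end{equation}
The sum is either finite, or has $b_j=n-j$ and converges for all $h>0$. With $\nu_j=(1-2b_j)\alpha_jh^{2b_j-2}$ we find
\begin{equation}\label{nu}
\begin{gathered}
\frac{W}{h^2}=1-\sum\nu_j,\qquad A=1+\sum\frac{b_j\nu_j}{1-2b_j},\qquad B=1-\sum b_j\nu_j,\\
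12h^2f_{TT}=\sum\frac{2-2b_j}{1-2b_j}\,b_j\nu_j .
\end{gathered}
\end{equation}
As $h$ grows, $\sum\nu_j$ decreases from infinity to zero. So there is a unique $h_*$, and $\sum\nu_j\leq1$ for $h\geq h_*$. Because $b_j<\frac12$ and $b_j/(1-2b_j)>-\frac12$, both $A$ and $B$ exceed $\frac12$ there, and both tend to $1$. Every model~(\ref{sum}) is therefore admissible.

Suppose all $b_j\leq0$ and not all vanish. Then $B>1$ and $f_{TT}<0$, so the flat model is always phantom. By Result 2, a small curvature makes $w_{eff}$ cross once, from the phantom to the non-phantom phase, on the minus branch and in the closed universe.

On the plus branch these models have exactly one total crossing for \emph{every} $\kappa>0$. Indeed, $h$ decreases with time there, so
\begin{equation}
\frac SM=\frac yM\sum|b_j|(2-2b_j)\alpha_jh^{2b_j-1}
\end{equation}
increases strictly, and Result 3 applies.

\medskip
$\bullet$ \textbf{The power law.} This is Eq.~(\ref{sum}) with a single term, $b\neq0$. It never crosses in flat space. Since $f_{TT*}(1-B_*)>0$, it has one effective crossing on the minus branch and one in the closed universe when the curvature is small. The closed case is consistent with the numerical findings of Ref.~\cite{Capozziello}. On the open branches Eq.~(\ref{master}) becomes
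\begin{equation}\label{pl}
BM_{eff}=b\nu\,(M+\beta yh),\qquad\beta=\frac{2-2b}{1-2b}.
\end{equation}

For $b<0$ on the minus branch, the count holds for \emph{every} curvature. In this case $B>1$ for all $h>0$, and $\Phi(h)$ increases from $-\infty$ to $\infty$. The solution thus exists for all $a$ and tends to $h_*$. Along it, $u=hA$ obeys $\dot u=|y|u-M$. If $u\leq0$ at some time, $u$ would be negative ever after, contrary to $u\to h_*A_*>0$. Hence $A>0$ and $h<h_f$. The density is also positive, since $8\pi G\rho_{eff}/3=\nu h^2+2yh(A-1)>0$.

The ratio $M/(|y|h)$ therefore runs from infinity to zero. At a zero of $M_{eff}$ we have $M_{tot}=M=\beta|y|h$, so that $h'/h=-(\beta-1)|y|/H$. This exceeds $-1$, because $1<\beta<2$ and $|y|<H$. Consequently
\begin{equation}
\Big(\ln\frac{M}{|y|h}\Big)'=\frac{M'}{M}+1-\frac{h'}{h}<-1
\end{equation}
at every zero. So $w_{eff}$ crosses exactly once, from the phantom to the non-phantom phase. In terms of the instantaneous density parameters, this happens when
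\begin{equation}\label{plcross}
\Omega_m+\tfrac43\Omega_r=\tfrac23\beta\sqrt{\Omega_K}\,\big(1-\sqrt{\Omega_K}\big).
\end{equation}

\medskip
$\bullet$ \textbf{Model B.} For $p>0$, $\frac12<n<\frac32$ and $\alpha>0$, Model B of Ref.~\cite{Wu} is of the form~(\ref{sum}) with $b_j=n-j$, $j\geq1$. For $n\leq1$, which includes the exponential model $n=1$, all $b_j\leq0$ and the statements above apply.\footnote{Ref.~\cite{Wu} describes the range $p>0$, $\frac12<n<1$ as quintessence-like, but Eq.~(\ref{nu}) shows that it is phantom in flat space.} For $n>1$, put $x=pT_0/T$. Then $1-B$ has the sign of
\begin{equation}
g(x)=\sum_{j\geq1}(n-j)(1-2n+2j)\frac{x^{j-1}}{j!}.
\end{equation}
Only the first term is positive, so $g$ is strictly decreasing. The flat model crosses, exactly once, if and only if $g(x_*)<0$.

This condition fails at the quoted best fit of Ref.~\cite{Wu}, namely $n=1.08$, $p=0.02$ and $\Omega_{m0}=0.267$. Today $\sum\nu_j>0.73$, and all $b_j\leq0.08$. At $h^2=\frac23H_0^2$ we therefore have $\sum\nu_j>0.73\,(3/2)^{0.92}>1$. Hence $h_*^2>\frac23H_0^2$ and $x_*<0.03$. For $j\geq2$ we have $|(n-j)(1-2n+2j)|\leq2j(j-1)$, which gives
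\begin{equation}
g(x_*)\geq0.0672-2x_*e^{x_*}>0 .
\end{equation}
So the flat model at these values does not cross.

In the same way, $f_{TT*}$ has the sign of
\begin{equation}
\sum_{j\geq1}b_j(1-b_j)\frac{x_*^{j-1}}{j!}\geq0.0736-x_*e^{x_*}>0 .
\end{equation}
By Results 1 and 2, a small curvature gives this model a crossing. On the minus branch and in the closed universe, $w_{eff}$ and $w_{tot}$ each enter the phantom phase exactly once.

\section{Observational implications}

We now illustrate the size of these effects. No fit to data is attempted, and the numbers are direct evaluations of the formulas above. Within the standard model, recent data mildly prefer an open universe with curvature radius about $21H_0^{-1}$~\cite{Chen}. We therefore take $\sqrt{\Omega_{K0}}=1/21$ and $\Omega_{m0}=0.3$, and neglect radiation.

On the open branches the curvature enters through $\sqrt{\Omega_K}$, rather than $\Omega_K$. For the power law, the bracket in Eq.~(\ref{pl}) differs from its flat value $M$ by the factor
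\begin{equation}
1\pm\frac{2\beta}{3}\,\frac{\sqrt{\Omega_K}\,(1\pm\sqrt{\Omega_K})}{\Omega_m}.
\end{equation}
For small $|b|$, where $\beta\approx2$, this is a change of about $20\%$ today, although $\Omega_{K0}$ is only $0.002$. A curvature at this level can thus matter when $1+w_{eff}$ is predicted from a given $f$.

The new crossing itself lies in the future. For the power law with $b<0$, Eq.~(\ref{plcross}) would require $\Omega_{m0}<0.064$ for it to occur today. For small $|b|$, the leading-order formula of Result 2 with $h_*\approx0.84H_0$ gives $a_\times\approx2.4$. In this model, curvature does not account for the low-redshift crossing suggested in Ref.~\cite{DESI}.

Finally, Eq.~(\ref{bound}) gives $w_{tot}>-31/30$ on the plus branch at any epoch with $\sqrt{\Omega_K}\leq1/21$, whatever the admissible $f$.

\section{Conclusion}

In a flat universe, $f(T)$ gravity crosses the phantom divide line only for suitably shaped functions, and then only in its effective dark energy. In this paper, we have shown that neither restriction survives an arbitrarily small spatial curvature. Every admissible model with $f_{TT*}\neq0$ has exactly one crossing of the total equation of state on one open branch, and also in the closed universe if $f_{TT*}>0$. The degenerate case $f_{TT*}=0$ is decided by the sign of $f_{TTT*}$. Generically, the effective dark energy gains exactly one crossing on one open branch, in a direction fixed by the sign of $f_T+2Tf_{TT}$ at the de Sitter point. On the plus branch, the realizable histories are precisely those with $\dot H<H\sqrt{-k}/a$.

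These results concern the homogeneous background, and the closed universe has been treated only for small curvature. We make no claim about the stability of inhomogeneous perturbations. Their linear equations on these backgrounds, and the strong coupling problem of the theory, are discussed in Ref.~\cite{Bahamonde}.

\end{document}
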